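\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\GCH}{GCH}
\DeclareMathOperator{\ZFC}{ZFC}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On non-symmetric cuts in ultraproducts]{On non-symmetric cuts in ultraproducts of linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an ultrafilter $D$ on $\kappa$, we characterize the pairs $\lambda_1\neq\lambda_2$ in the class $\CC(D)$ of cofinalities of cuts in $D$-ultrapowers of saturated dense linear orders. They are the pairs which occur, in one of the two orders, in $\rho^\kappa/D$ for a limit cardinal $\rho\le\lambda_1,\lambda_2$ such that $D$ is $(\aleph_0,\rho)$-regular. This strengthens two theorems of Golshani and Shelah. In particular, the single order $\sigma^\kappa/D$ determines all such pairs when $\kappa<\sigma^{+\omega}$, and we show that this range is optimal. For $\kappa<\aleph_\omega$ we get $\lambda_1+\lambda_2\le|\omega^\kappa/D|$. Starting from a measurable cardinal, we show that this inequality may fail for larger $\kappa$.
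\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be an ultrafilter on an infinite cardinal $\kappa$. Following Golshani and Shelah \cite{GS1}, we write $\CC(D)$ for the class of pairs $(\lambda_1,\lambda_2)$ of infinite regular cardinals which occur as the cofinality of a cut in $J^\kappa/D$, for a $(\lambda_1+\lambda_2)^+$-saturated dense linear order $J$. A pair is \emph{non-symmetric} if $\lambda_1\ne\lambda_2$. For an infinite cardinal $\sigma$, let $\CC(D,\sigma)$ be the set of pairs $(\lambda_1,\lambda_2)$ of infinite regular cardinals such that the ultrapower $\sigma^\kappa/D$ of $(\sigma,<)$ has a cut of cofinality $(\lambda_1,\lambda_2)$ or $(\lambda_2,\lambda_1)$. We count $\aleph_0$ as a limit cardinal.

Cuts in regular ultrapowers were investigated by Malliaris and Shelah \cite{MS1}, \cite{MS2}. For arbitrary $D$, it is shown in \cite{GS1} that $(\lambda_1,\lambda_2)\notin\CC(D)$ when $\lambda_1^\kappa<\lambda_2$. The main result of \cite{GS2} is that $\CC(D)$ has no non-symmetric pair if $D$ is $\aleph_1$-complete, and that in general every non-symmetric pair in $\CC(D)$ satisfies $\lambda_1+\lambda_2\le 2^\kappa$. More recently, Golshani \cite{G} obtained the bound $2^\kappa$ for cuts in ultraproducts of regular cardinals. As recalled in \cite{GS2}, a construction of Shelah shows that no better bound can be given in terms of $\kappa$ alone. These results leave open which non-symmetric pairs a given $D$ has.

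The first part of this paper (Sections 2 and 3) answers this in $\ZFC$. Recall that $D$ is \emph{$(\aleph_0,\rho)$-regular} if there are sets $X_\xi\in D$, for $\xi<\rho$, such that each $i<\kappa$ lies in $X_\xi$ for only finitely many $\xi$. It is \emph{regular} if this holds for $\rho=\kappa$.

\begin{theorem}\label{main}
Let $D$ be an ultrafilter on $\kappa$ and let $\lambda_1\neq\lambda_2$ be infinite regular cardinals. Then $(a)$ and $(b)$ are equivalent.
\begin{enumerate}
\item[$(a)$] $(\lambda_1,\lambda_2)\in\CC(D)$.
\item[$(b)$] There is a limit cardinal $\rho\le\min\{\kappa,\lambda_1,\lambda_2\}$ such that $D$ is $(\aleph_0,\rho)$-regular and $(\lambda_1,\lambda_2)\in\CC(D,\rho)$.
\end{enumerate}
\end{theorem}

Both theorems of \cite{GS2} are contained in this one. Indeed, an $\aleph_1$-complete ultrafilter is not $(\aleph_0,\aleph_0)$-regular, and $(b)$ gives
\begin{equation}\label{bound}
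\lambda_1+\lambda_2\le|\rho^\kappa/D|\le2^\kappa.
\end{equation}
In many cases $\rho$ has to be $\aleph_0$.

\begin{corollary}\label{cor}
Let $D$ be an ultrafilter on $\kappa$.
\begin{enumerate}
\item[$(a)$] If $\kappa<\sigma^{+\omega}$, then $\CC(D)$ and $\CC(D,\sigma)$ have the same non-symmetric pairs.
\item[$(b)$] Let $\lambda_1<\lambda_2$ be infinite regular cardinals. Suppose that $\kappa<\aleph_\omega$, or $\lambda_1<\aleph_\omega$, or $|\omega^\kappa/D|<2^{\aleph_\omega}$, or $D$ is $(\aleph_0,\lambda_1)$-regular. Then $(\lambda_1,\lambda_2)\in\CC(D)$ iff $\omega^\kappa/D$ has a cut of cofinality $(\lambda_1,\lambda_2)$, and in that case $\lambda_2\le|\omega^\kappa/D|$.
\end{enumerate}
\end{corollary}

For example, Foreman \cite{F} obtained from large cardinals a uniform ultrafilter $D$ on $\omega_2$ with $|\omega^{\omega_2}/D|=\aleph_1$; see \cite{EH} for more such ultrafilters. For this $D$, the bound $2^{\aleph_2}$ of \cite{GS2} drops to $\aleph_1$.

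One would like to have $\omega$ in place of $\rho$ without any extra hypothesis, or at least in the inequality \eqref{bound}. The second part (Sections 4 and 5) shows that both statements can fail. The first counterexample needs no large cardinals, and it shows that the range $\kappa<\sigma^{+\omega}$ in Corollary \ref{cor}$(a)$ is optimal for every $\sigma$.

\begin{theorem}\label{regular}
Assume $\GCH$. Let $\sigma$ be infinite, let $\kappa\ge\sigma^{+\omega}$, and let $\lambda_1,\lambda_2$ be regular with $\kappa^+<\lambda_1<\lambda_2$. In some cofinality preserving extension there is a regular ultrafilter $D$ on $\kappa$ with
\[
(\lambda_1,\lambda_2)\in\CC(D)\setminus\CC(D,\sigma).
\]
\end{theorem}

\begin{theorem}\label{small}
Assume $\GCH$ and let $\kappa$ be measurable. In some cofinality preserving extension satisfying $\GCH$ there is a uniform ultrafilter $D$ on $\kappa$ such that $(\kappa,\kappa^+)\in\CC(D,\aleph_\omega)\subseteq\CC(D)$, while $|\aleph_n^\kappa/D|\le\kappa$ for all $n<\omega$.
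\end{theorem}

Several ideas come from earlier work. Sets which catch a cut, and the comparison of $\lambda_1,\lambda_2$ with a cofinality coming from an auxiliary well-ordering, are from \cite{GS2}. The way we extract regularity is modelled on the proof of Shelah's trichotomy theorem \cite{Sh} and on arguments about least functions as in \cite{K}. Our use of the Erd\H{o}s--Rado theorem follows Morley's method \cite{M}, and filling cuts with Cohen functions is familiar from Canjar \cite{Ca}. Jin and Shelah \cite{JS} obtained $|\omega^\kappa/D|=\kappa$ for an indestructibly supercompact $\kappa$. Section 5 uses their idea of reflecting Cohen names to small subforcings; what is added is the long cut in $\aleph_\omega^\kappa/D$.

Section 2 introduces the width of a cut, and Section 3 proves Theorem \ref{main} and Corollary \ref{cor}. Theorems \ref{regular} and \ref{small} are proved in Sections 4 and 5 respectively. The two constructions share only Lemma \ref{ramsey}, and they do not depend on Section 3.

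\section{On the width of a cut}

This section collects the notions needed for Theorem \ref{main}. A \emph{cut} of a linear order is a partition $(A,B)$ of it with $A<B$. Its \emph{cofinality} is $(\lambda_1,\lambda_2)$, where $\lambda_1$ is the cofinality of $A$ and $\lambda_2$ is the co-initiality of $B$. We only consider cuts for which $\lambda_1$ and $\lambda_2$ are infinite. Throughout Sections 2 and 3, $D$ is an ultrafilter on $\kappa$ and $I=\prod_{i<\kappa}I_i/D$ is an ultraproduct of non-empty linear orders.

\begin{definition}
Let $(A,B)$ be a cut of $I$.
\begin{enumerate}
\item[$(a)$] For $K_i\subseteq I_i$, let $\prod_iK_i/D=\{f/D\in I:\{i:f(i)\in K_i\}\in D\}$. Sets of this form are \emph{internal}. The cut is \emph{internal} if $A$ is.
\item[$(b)$] An internal set $K$ \emph{catches} the cut if $K\cap[a,b]\ne\emptyset$ for all $a\in A$ and $b\in B$.
\item[$(c)$] The \emph{width} of the cut is the least infinite cardinal $\rho$ such that it is caught by a set $\prod_iK_i/D$ with $|K_i|<\rho$ for all $i$.
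\end{enumerate}
\end{definition}

By \L o\'s's theorem, sets which are first order definable from internal sets and functions are internal. Also, a non-empty internal subset of an ultrapower of an ordinal has a least element. Note that a finite set catches no cut.

\begin{lemma}\label{transfer}
A pair $(\lambda_1,\lambda_2)$ belongs to $\CC(D)$ iff some ultraproduct of linear orders modulo $D$ has a non-internal cut of cofinality $(\lambda_1,\lambda_2)$. Consequently $\CC(D,\sigma)\subseteq\CC(D)$ for every $\sigma$.
\end{lemma}

\begin{proof}
Let $J$ be dense and $(\lambda_1+\lambda_2)^+$-saturated, and let $(A,B)$ be a cut of $J^\kappa/D$ of cofinality $(\lambda_1,\lambda_2)$. Choose $\{f_\alpha/D:\alpha<\lambda_1\}$ cofinal in $A$ and $\{g_\beta/D:\beta<\lambda_2\}$ co-initial in $B$. Suppose that $A=\prod_iA_i/D$. We may take each $A_i$ to be an initial segment of $J$. By saturation there is $h(i)\in J$ such that $f_\alpha(i)\le h(i)$ whenever $f_\alpha(i)\in A_i$, and $h(i)\le g_\beta(i)$ whenever $g_\beta(i)\notin A_i$. Then $A\le h/D\le B$, so $h/D$ is the maximum of $A$ or the minimum of $B$. This is impossible, so the cut is not internal.

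Conversely, let $(A,B)$ be a non-internal cut of $I$ of cofinality $(\lambda_1,\lambda_2)$. Embed all the $I_i$ into one $(\lambda_1+\lambda_2)^+$-saturated dense order $J$. If $h/D\in J^\kappa/D$ were strictly between $A$ and $B$, we would have $A=\prod_i\{s\in I_i:s<h(i)\}/D$. Hence $(A,B)$ determines a cut of $J^\kappa/D$ with the same cofinality.

Finally, a cut $(A,B)$ of $\sigma^\kappa/D$ is never internal, since $B$ has no least element. It remains non-internal when the order is reversed.
\end{proof}

\begin{lemma}\label{twosides}
If $K$ catches a non-internal cut $(A,B)$, then $K\cap A$ is cofinal in $A$ and $K\cap B$ is co-initial in $B$.
\end{lemma}

\begin{proof}
Suppose that $b\in B$ is below all members of $K\cap B$. Then $K\cap[a,b]$ is a non-empty subset of $A$ for every $a\in A$. So $A=\{t:\exists s\in K\ (t\le s\le b)\}$, which is internal. The other side is symmetric.
\end{proof}

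\begin{lemma}\label{easy}
Let $(A,B)$ have cofinality $(\lambda_1,\lambda_2)$ and put $\lambda=\min\{\lambda_1,\lambda_2\}$. The width of $(A,B)$ is at most $\lambda^+$, and it is $\aleph_0$ if $D$ is $(\aleph_0,\lambda)$-regular.
\end{lemma}

\begin{proof}
By symmetry let $\{f_\alpha/D:\alpha<\lambda\}$ be cofinal in $A$. Any internal set containing these elements catches the cut, so we can take $K_i=\{f_\alpha(i):\alpha<\lambda\}$. If $\langle X_\alpha:\alpha<\lambda\rangle$ witnesses regularity, we can take the finite sets $K_i=\{f_\alpha(i):i\in X_\alpha\}$ instead.
\end{proof}

\section{A characterization of the non-symmetric pairs in $\CC(D)$}

We obtain Theorem \ref{main} from a statement about individual cuts. It also implies Theorems 4.3 and 5.1 of \cite{GS2}, which assert that certain non-symmetric cuts are internal.

\begin{theorem}\label{width}
Let $(A,B)$ be a non-internal cut of $I$ of cofinality $(\lambda_1,\lambda_2)$, where $\lambda_1\ne\lambda_2$, and let $\rho$ be its width. Then:
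\begin{enumerate}
\item[$(a)$] $\rho$ is a limit cardinal and $\rho\le\min\{\lambda_1,\lambda_2\}$,
\item[$(b)$] $(\lambda_1,\lambda_2)\in\CC(D,\rho)$,
\item[$(c)$] $D$ is $(\aleph_0,\rho)$-regular.
\end{enumerate}
\end{theorem}

We first derive the results announced in the introduction.

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{width}]
Lemma \ref{transfer} gives $(b)\Rightarrow(a)$. For the converse, apply Theorem \ref{width} to a cut provided by Lemma \ref{transfer}. If $\langle X_\xi:\xi<\rho\rangle$ witnesses regularity, then $\rho$ is the union of the $\kappa$ finite sets $\{\xi:i\in X_\xi\}$, so $\rho\le\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
$(a)$ A limit cardinal $\rho<\sigma^{+\omega}$ is at most $\sigma$. So $\rho^\kappa/D$ is an initial segment of $\sigma^\kappa/D$, and $\CC(D,\rho)\subseteq\CC(D,\sigma)\subseteq\CC(D)$.

$(b)$ Suppose $(\lambda_1,\lambda_2)\in\CC(D)$, and let $\rho$ be the width of a non-internal cut with this cofinality. We check that $\rho=\aleph_0$. In the first two cases $\rho$ is a limit cardinal below $\aleph_\omega$. In the last case use Lemma \ref{easy}. In the third case, let $\langle X_\xi:\xi<\rho\rangle$ witness regularity. The map
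\[
u\mapsto\langle\{\xi\in u:i\in X_\xi\}:i<\kappa\rangle/D
\]
embeds $\mathcal P(\rho)$ into an ultraproduct of finite sets. So $2^\rho\le|\omega^\kappa/D|<2^{\aleph_\omega}$, and again $\rho<\aleph_\omega$.

Thus $(\lambda_1,\lambda_2)\in\CC(D,\aleph_0)$. The order of the pair does not matter here: if $m$ lies above a cut of $\omega^\kappa/D$, then $x\mapsto m-x$ reverses $[0,m]$ and yields a cut of the reversed cofinality. The converse is in Lemma \ref{transfer}.
\end{proof}

The main step towards Theorem \ref{width} is the next lemma. It finds a catching set on which an arbitrary auxiliary well-ordering agrees with the given order or with its reverse.

\begin{lemma}\label{monotone}
Let $(A,B)$ be as in Theorem \ref{width}, and let $K=\prod_iK_i/D$ catch it. Let $\gamma$ be an ordinal, let $r_i:K_i\to\gamma$ be injective, and let $r:K\to\gamma^\kappa/D$ be the induced injection. Then some internal $R\subseteq K$ catches $(A,B)$, and is such that $r\rest R$ is strictly monotone and $r[R]$ has a greatest element.
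\end{lemma}

\begin{proof}
For $x\in\gamma^\kappa/D$ put $K^x=\{s\in K:r(s)\le x\}$, and let
\[
Z=\{x\in\gamma^\kappa/D:K^x\text{ does not catch }(A,B)\}.
\]
This is an initial segment, and $0\in Z$. Let $\theta$ be its cofinality, so $\theta$ is $1$ or an infinite regular cardinal. At least one of $\lambda_1,\lambda_2$ differs from $\theta$. Reversing $I$ if necessary, we assume $\theta\ne\lambda_2$.

\begin{claim}\label{cl:b}
There is $b\in K\cap B$ such that $r(s)\notin Z$ for all $s\in K\cap B$ with $s\le b$.
\end{claim}

\begin{proof}
Let $\langle x_\xi:\xi<\theta\rangle$ be increasing and cofinal in $Z$. By Lemma \ref{twosides} there is a decreasing sequence $\langle b_\beta:\beta<\lambda_2\rangle$ in $K\cap B$ which is co-initial in $B$. For each $\xi$ choose $\beta(\xi)$ such that all members of $K^{x_\xi}\cap B$ are above $b_{\beta(\xi)}$. Since $\theta\neq\lambda_2$, there is $\beta$ with $\beta(\xi)\le\beta$ for cofinally many $\xi<\theta$. Every $s\in K$ with $r(s)\in Z$ lies in $K^{x_\xi}$ for one of these $\xi$. Hence $b=b_\beta$ works.
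\end{proof}

Consider the internal set
\[
R=\{s\in K: s\le b,\text{ and }r(s)<r(t)\text{ for all }t\in K\text{ with }s<t\le b\}.
\]
The function $r$ is strictly increasing on $R$, and $r(b)$ is the greatest element of $r[R]$. To see that $R$ catches the cut, we show that $R\cap A$ is cofinal in $A$.

Given $a\in A$, let $s$ be the member of $K\cap[a,b]$ for which $r(s)$ is least. Then $s\in R$. Suppose that $s\in B$. By Claim \ref{cl:b}, $K^{r(s)}$ catches the cut. By Lemma \ref{twosides} it contains some $t\in A$ with $t\ge a$. Then $t\in K\cap[a,b]$, $t\ne s$ and $r(t)\le r(s)$, contrary to the choice of $s$. So $s\in R\cap A$ and $s\ge a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{width}]
Let $K=\prod_iK_i/D$ catch the cut, with $|K_i|<\rho$ for all $i$. Apply Lemma \ref{monotone} to bijections $r_i:K_i\to|K_i|$, and write the resulting set as $R=\prod_iR_i/D$. Reversing $I$ if necessary, we assume that $r\rest R$ is increasing. For $D$-almost all $i$, we have $\emptyset\ne R_i\subseteq K_i$, the map $r_i\rest R_i$ is increasing, and $r_i[R_i]$ has a greatest element. For the other $i$, replace $R_i$ by a singleton. Now every $R_i$ is well-ordered by the order of $I_i$, and either $R_i$ is finite or $|R_i|<|K_i|$.

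$(a)$ If $\rho=\sigma^+$ with $\sigma$ infinite, then $|R_i|<\sigma$ for all $i$. This contradicts the minimality of $\rho$. So $\rho$ is a limit cardinal, and Lemma \ref{easy} gives $\rho\le\min\{\lambda_1,\lambda_2\}$.

$(b)$ By Lemma \ref{twosides}, the cut $(A\cap R,B\cap R)$ of $R$ has the same cofinality as $(A,B)$. Each $R_i$ has order type less than $\rho$, so $R$ is isomorphic to an initial segment of $\rho^\kappa/D$.

$(c)$ By recursion on $\xi<\rho$ we choose $a_\xi\in A$ and $g_\xi\in\prod_iR_i$ with $g_\xi/D\in B$. At stage $\xi$ let
\[
S^\xi_i=\{g_\zeta(i):\zeta<\xi\},\qquad S^\xi=\prod_iS^\xi_i/D.
\]
The set $S^\xi$ does not catch the cut. Indeed, it is finite if $\xi$ is finite, and otherwise $|S^\xi_i|<|\xi|^+<\rho$ by $(a)$. Since $R\cap B$ is co-initial in $B$, we can choose $a_\xi$ and $g_\xi$ so that $S^\xi\cap[a_\xi,g_\xi/D]=\emptyset$.

We have $\rho\le\min\{\lambda_1,\lambda_2\}<\max\{\lambda_1,\lambda_2\}$. So either the $a_\xi$ have an upper bound in $A$, or the $g_\xi/D$ have a lower bound in $B$. In both cases some $h/D$ lies in all the intervals $[a_\xi,g_\xi/D]$. Therefore
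\[
X_\xi=\{i<\kappa:h(i)\le g_\xi(i)\text{ and }S^\xi_i\cap[h(i),g_\xi(i)]=\emptyset\}\in D.
\]
If $\zeta<\xi$ and $i\in X_\zeta\cap X_\xi$, then $h(i)\le g_\zeta(i)\in S^\xi_i$, and hence $g_\xi(i)<g_\zeta(i)$. As $R_i$ is well-ordered, $i$ lies in $X_\xi$ for only finitely many $\xi$.
\end{proof}

\begin{remark}\label{L}
If $D$ is regular and $2^\kappa=\kappa^+$, then by \eqref{bound} the smaller entry of a non-symmetric pair in $\CC(D)$ is at most $\kappa$, so Corollary \ref{cor}$(b)$ applies. By a theorem of Donder \cite{Do}, every uniform ultrafilter in the constructible universe is regular. Hence, in that model, $\CC(D)$ and $\CC(D,\aleph_0)$ always have the same non-symmetric pairs. Together with Theorem \ref{regular}, this shows that the corresponding statement for ultrafilters on $\aleph_\omega$ is independent of $\ZFC$.
\end{remark}

\section{For $\kappa\ge\sigma^{+\omega}$, $\CC(D,\sigma)$ may miss a non-symmetric pair}

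The goal of this section is Theorem \ref{regular}. We add a cut which no small internal set catches, and then fill the cuts of $\sigma^\kappa/D$ by a forcing with a small chain condition. We begin with a partition lemma; its second clause is needed only in Section 5. Increasing maps are strictly increasing.

\begin{lemma}\label{ramsey}
Assume $\GCH$. Let $\tau$ be an infinite cardinal, let $w$ be a linear order with $m$ elements, $0<m<\omega$, and let $\nu\ge\tau^{+(m+1)}$. Suppose that finitely many tuples of the following two kinds are given:
\begin{enumerate}
\item[$(i)$] $(u,F,l,l')$, where $l<l'$ are in $w$, $u\subseteq w\setminus[l,l']$, and $F$ assigns a set of at most $\tau$ ordinals to each map $u\to\nu$;
\item[$(ii)$] $(u,C,\pi)$, where $u\subseteq w$, the map $\pi:u\to w$ is increasing, and $C$ assigns an ordinal below $\tau$ to each map $u\to\nu$.
\end{enumerate}
Then there is an increasing $x:w\to\nu$ such that $F(x\rest u)\cap[x(l),x(l')]=\emptyset$ for each tuple of the first kind, and $C(x\rest u)=C(x\circ\pi)$ for each tuple of the second kind.
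\end{lemma}

\begin{proof}
Identify $m$-element subsets of $\nu$ with increasing maps $x:w\to\nu$. Colour $x$ by recording, for each tuple of the first kind, whether its requirement holds. Record also, for each tuple of the second kind, the value of $C$ at the increasing map from $u$ onto the first $|u|$ values of $x$. There are at most $\tau$ colours. The Erd\H{o}s--Rado theorem $\beth_{m-1}(\theta)^+\to(\theta^+)^m_\theta$, with $\theta=\tau^+$, gives a homogeneous set $H=\{\eta_\xi:\xi<\tau^{++}\}$, listed in increasing order. We show that every increasing $x:w\to H$ works.

Since $H$ has no last element, each $C$ is constant on the increasing maps $u\to H$. This takes care of $(ii)$.

If the requirement for $(u,F,l,l')$ fails for one increasing $x:w\to H$, then it fails for all of them. Fix the values of $x$ below $l$ in $\{\eta_n:n<\omega\}$, and its values above $l'$ in $\{\eta_{\tau^++n}:n<\omega\}$. For each $0<\xi<\tau^+$ we can place the values on $[l,l']$ in $\{\eta_{\omega\cdot\xi+n}:n<\omega\}$. So the fixed set $F(x\rest u)$ meets $\tau^+$ pairwise disjoint intervals, a contradiction.
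\end{proof}

Now assume the hypotheses of Theorem \ref{regular}. Since $\CC(D,\sigma)\subseteq\CC(D,\sigma^+)$, we may assume that $\sigma$ is regular. Put
\[
\tau_0=\sigma,\qquad\mu_n=\tau_n^{+(n+1)},\qquad\tau_{n+1}=\mu_n^+,\qquad\mu=\sup_n\mu_n=\sigma^{+\omega}.
\]
Let $L=L_1+L_2$, where $L_1$ has order type $\lambda_1$ and $L_2$ has the reverse order type of $\lambda_2$. Let $T=[\kappa]^{<\omega}$. The ultrafilter will be defined on the set $\Omega=\omega\times T$, which has size $\kappa$.

Let $\bP_n$ consist of the partial functions from $L\times T$ to $\mu_n$ of size at most $\mu_n$, and let $\bP=\prod_{n<\omega}\bP_n$ with full support. Under $\GCH$, the usual $\Delta$-system arguments show that $\bP_{<n}=\prod_{k<n}\bP_k$ is $\tau_n^+$-c.c.\ and that $\bP$ is $\mu^{++}$-c.c. Also $\bP_{\ge n}=\prod_{k\ge n}\bP_k$ is $\mu_n^+$-closed, and $|\bP|=\lambda_2$. Being an Easton product, $\bP$ preserves cofinalities \cite[Chapter 15]{J}. Let $G$ be $\bP$-generic. For $l\in L$ define $c_l:\Omega\to\mu$ by letting $c_l(n,t)$ be the value at $(l,t)$ of the $n$-th generic function.

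\begin{lemma}\label{first}
In $V[G]$ there is an ultrafilter $D_0$ on $\Omega$ such that:
\begin{enumerate}
\item[$(a)$] $\{(n,t):\xi\in t\}\in D_0$ for all $\xi<\kappa$,
\item[$(b)$] $\{i:c_l(i)<c_{l'}(i)\}\in D_0$ for all $l<l'$ in $L$,
\item[$(c)$] for every $S:\Omega\to[\mu]^{\le\sigma}$ there are $l\in L_1$ and $l'\in L_2$ with
\[
\{i:S(i)\cap[c_l(i),c_{l'}(i)]=\emptyset\}\in D_0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each $S$ as in $(c)$ choose a nice name $\dot S$. This is a family of antichains $\langle W^S_{i,\gamma}:i\in\Omega,\gamma<\mu\rangle\in V$ such that $\gamma\in S(i)$ iff $G$ meets $W^S_{i,\gamma}$. Let $u_S$ be the set of $l\in L$ mentioned by the conditions in these antichains. Then $|u_S|\le\kappa\cdot\mu^+<\lambda_1$. So we can fix $l_S\in L_1$ and $l'_S\in L_2$ with $u_S\cap[l_S,l'_S]=\emptyset$. It suffices to show that the sets in $(a)$, $(b)$ and $(c)$, with this choice of $l,l'$ in $(c)$, have the finite intersection property.

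Fix $t_0\in T$, a finite family $\mathcal S$ of functions $S$, and a non-empty finite $w\subseteq L$ containing $l_S,l'_S$ for $S\in\mathcal S$. The finitely many names involved belong to $V$, where we now work. Let $p$ be any condition forcing that all values of these names have size at most $\sigma$. By density, it is enough to find $i=(n,t)$ with $t\supseteq t_0$, and an extension of $p$ forcing that $\langle c_l(i):l\in w\rangle$ is increasing and that $\dot S(i)$ misses $[c_{l_S}(i),c_{l'_S}(i)]$ for all $S\in\mathcal S$.

Let $n=|w|$. As $|p_n|\le\mu_n<\kappa$, there is $t\supseteq t_0$ in $T$ such that $p_n$ is nowhere defined on $L\times\{t\}$. Put $i=(n,t)$. Let $\bR$ consist of those $r\le p_{\ge n}$ in $\bP_{\ge n}$ for which $r_n$ is nowhere defined on $w\times\{t\}$. This forcing is $\mu_n^+$-closed. For $r\in\bR$ and $x:w\to\mu_n$, let $r[x]$ be the result of adding the assignments $(l,t)\mapsto x(l)$ to $r_n$. Define
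\[
F_S(r,x)=\{\gamma<\mu:\text{some member of }W^S_{i,\gamma}\text{ is compatible with }(p_{<n},r[x])\}.
\]
This is the least set which $(p_{<n},r[x])$ forces to include $\dot S(i)$. It decreases when $r$ is strengthened, and it depends on $x$ only through $x\rest(w\cap u_S)$.

\begin{claim}
For all $S\in\mathcal S$, $x:w\to\mu_n$ and $r\in\bR$, there is $r'\le r$ in $\bR$ with $|F_S(r',x)|\le\tau_n$.
\end{claim}

\begin{proof}
The part of $\bP$ below $(p_{<n},p_{\ge n}[x])$ is isomorphic to the product of $\bR$ with the part of $\bP_{<n}$ below $p_{<n}$. The latter remains $\tau_n^+$-c.c.\ after forcing with $\bR$, since the members of a larger antichain could be decided along a decreasing sequence in $\bR$. So in the extension by $\bR$ there is a set $F$ of at most $\tau_n$ ordinals which $p_{<n}$ forces to include $\dot S(i)$. By closure, $F\in V$. Take $r'\le r$ forcing this for a particular $F$. Then $F_S(r',x)\subseteq F$.
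\end{proof}

There are at most $\mu_n$ pairs $(S,x)$, so a single $r\in\bR$ satisfies $|F_S(r,x)|\le\tau_n$ for all of them. Apply Lemma \ref{ramsey} with $\tau=\tau_n$ and $\nu=\mu_n$ to the tuples $(w\cap u_S,F_S(r,\cdot),l_S,l'_S)$. For the resulting $x$, the condition $(p_{<n},r[x])$ forces $c_l(i)=x(l)$ for $l\in w$, and is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
Let $\lambda=\lambda_2^+$. In $V[G]$ we have $\sigma^{<\sigma}=\sigma$ by closure, and $2^{\lambda_2}=\lambda$ because $|\bP|=\lambda_2$. Force over $V[G]$ with the set $\bQ$ of partial functions from $\lambda\times\Omega$ to $\sigma$ of size less than $\sigma$. It is $\sigma$-closed and $\sigma^+$-c.c., so it preserves cofinalities, and it keeps $2^{\lambda_2}=\lambda$. Let $d_\xi:\Omega\to\sigma$, for $\xi<\lambda$, be the generic functions, and put $V_\xi^*=V[G][\langle d_\zeta:\zeta<\xi\rangle]$ for $\xi\le\lambda$. We work in $V^*_\lambda$. Every subset of $\Omega$, and every function $\Omega\to\sigma$, lies in $V^*_\xi$ for some $\xi<\lambda$.

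Let $\langle(\mathcal F_\xi,\mathcal G_\xi):\xi<\lambda\rangle$ list, each cofinally often, all pairs of non-empty sets of at most $\lambda_2$ functions $\Omega\to\sigma$. Starting with $D_0$, we build an increasing sequence $\langle D_\xi:\xi<\lambda\rangle$, where $D_\xi$ is an ultrafilter of the Boolean algebra $\mathcal P(\Omega)\cap V^*_\xi$. By Lemma \ref{first}$(a)$, all members of $D_\xi$ will have size $\kappa$.

Suppose that $\mathcal F_\xi\cup\mathcal G_\xi\subseteq V^*_\xi$, and that $\{i:f(i)\le g(i)\}\in D_\xi$ for all $f\in\mathcal F_\xi$ and $g\in\mathcal G_\xi$. Then we put all the sets
\[
\{i:f(i)\le d_\xi(i)\le g(i)\}\qquad(f\in\mathcal F_\xi,\ g\in\mathcal G_\xi)
\]
into $D_{\xi+1}$. To see that this is possible, take $X\in D_\xi$ and finitely many such $f$ and $g$, and let $f'$ be the pointwise maximum of the $f$'s. Shrinking $X$, we may assume that $f'\le g$ on $X$ for each of the $g$'s. Since $X,f'\in V^*_\xi$ and $|X|\ge\sigma$, genericity gives $i\in X$ with $d_\xi(i)=f'(i)$. At all other stages, extend the union of the earlier ultrafilters arbitrarily.

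Now $D=\bigcup_{\xi<\lambda}D_\xi$ is an ultrafilter on $\Omega$, and it is regular by Lemma \ref{first}$(a)$. If $(A,B)$ were a cut of $\sigma^\Omega/D$ with both cofinalities at most $\lambda_2$, then $A\le d_\xi/D\le B$ for some $\xi$, which is impossible. Thus $(\lambda_1,\lambda_2)\notin\CC(D,\sigma)$.

On the other hand, let $h:\Omega\to\mu$. As $\bQ$ is $\sigma^+$-c.c., there is $S:\Omega\to[\mu]^{\le\sigma}$ in $V[G]$ with $h(i)\in S(i)$ for all $i$. By Lemma \ref{first}$(c)$, either $h/D<c_l/D$ for some $l\in L_1$, or $h/D>c_{l'}/D$ for some $l'\in L_2$. So the increasing family $\langle c_l/D:l\in L\rangle$ determines a cut of $\mu^\Omega/D$ of cofinality $(\lambda_1,\lambda_2)$. By Lemma \ref{transfer}, $(\lambda_1,\lambda_2)\in\CC(D)$.
\end{proof}

\section{$\CC(D)$ may contain a non-symmetric pair above $|\omega^\kappa/D|$}

This section is devoted to Theorem \ref{small}. Let $\mu=\aleph_\omega$. For inaccessible $\alpha$, let $\bA_\alpha$ consist of the partial functions from $\alpha^+$ to $\mu$ of size less than $\alpha$. This is a version of the forcing which adds $\alpha^+$ Cohen subsets of $\alpha$. Write $\bA=\bA_\kappa$, and let $\dot g$ name its generic function. The measurable cardinal is used only in the following lemma, which is a standard lifting argument; see \cite{Cu} for the background.

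\begin{lemma}\label{lift}
Assume $\GCH$ and let $\kappa$ be measurable. There is a cofinality preserving extension in which $\GCH$ holds, $\kappa$ is Mahlo, and the following objects exist: functions $c_l:\kappa\to\mu$ for $l<\kappa^+$, and for each $f:\kappa\to\mu$ an $\bA$-name $f^*$ for an ordinal below $\mu$, such that
\begin{enumerate}
\item[$(a)$] $\Vdash c_l^*=\dot g(l)$ for all $l<\kappa^+$,
\item[$(b)$] if $n<\omega$ and some condition forces $f_k^*=\gamma_k$ for all $k<n$, then there is $i<\kappa$ with $f_k(i)=\gamma_k$ for all $k<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$. Let $\bP$ be the Easton support iteration of length $\kappa$ which forces with $\bA_\alpha$ at each inaccessible $\alpha<\kappa$. It preserves cofinalities and $\GCH$. It has size $\kappa$ and is $\kappa$-c.c., so $\kappa$ remains Mahlo. Let $G$ be $\bP$-generic, and let $g_\alpha$ be the function added at stage $\alpha$. The required model is $V[G]$. For $l<\kappa^+$ choose $h_l\in V$ with $j(h_l)(\kappa)=l$. Let $c_l(\alpha)=g_\alpha(h_l(\alpha))$ when this is defined, and $c_l(\alpha)=0$ otherwise.

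Let $g$ be $\bA$-generic over $V[G]$. We have $j(\bP)=\bP*\dot\bA*\dot\bR$. As $\bP*\dot\bA$ is $\kappa^+$-c.c., the model $M[G][g]$ is closed under $\kappa$-sequences in $V[G][g]$. Hence $\bR$ is $\kappa^+$-closed in $V[G][g]$. It has at most $|j(\kappa)|=\kappa^+$ maximal antichains in $M[G][g]$, so $V[G][g]$ contains an $\bR$-generic filter $H$ over $M[G][g]$. Then $j$ lifts to $j:V[G]\to M[G][g][H]$, and $j(c_l)(\kappa)=g(l)$.

In $V[G]$, fix an $\bA$-name for such an $H$, and let $f^*$ name $j(f)(\kappa)$. Clause $(a)$ is clear. Clause $(b)$ follows from elementarity, since $j$ fixes the ordinals up to $\mu$.
\end{proof}

From now on we work in this model. Let $L$ be the set $\kappa^+$, ordered as $L_1+L_2$, where $L_1$ is $\kappa$ with its usual order and $L_2$ is $\kappa^+\setminus\kappa$ with the reverse order. We denote this order by $<_L$. Fix injections $e_\xi:\xi\to\kappa$ for $\xi<\kappa^+$, and a large regular cardinal $\chi$.

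For each $f:\kappa\to\mu$ choose $N_f\prec H(\chi)$ containing $\kappa$, $\bA$, $f^*$ and $\langle e_\xi:\xi<\kappa^+\rangle$, such that
\[
\alpha_f=N_f\cap\kappa\text{ is inaccessible},\qquad|N_f|=\alpha_f,\qquad[N_f]^{<\alpha_f}\subseteq N_f.
\]
To find it, take a continuous chain $\langle N^\xi:\xi<\kappa\rangle$ of elementary submodels of size less than $\kappa$ which contain these objects, with $\xi\subseteq N^\xi$ and $\mathcal P(N^\xi)\subseteq N^{\xi+1}$. For club many $\alpha$ we have $N^\alpha\cap\kappa=\alpha=|N^\alpha|$, and one such $\alpha$ is inaccessible. Put $X_f=N_f\cap\kappa^+$ and
\[
\Delta_f=\{(q,\gamma):q\in\bA,\ \dom q\subseteq X_f,\ |q|<\alpha_f,\ q\Vdash f^*=\gamma\}.
\]
We will use two consequences of elementarity.
\begin{enumerate}
\item[$(*)_1$] If $\xi\in X_f$, then $X_f\cap\xi=\{\eta<\xi:e_\xi(\eta)<\alpha_f\}$.
\item[$(*)_2$] If $p\in\bA$, $\dom p\subseteq X_f$ and $|p|<\alpha_f$, then there is $(q,\gamma)\in\Delta_f$ with $q\supseteq p$.
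\end{enumerate}
For $(*)_2$, note that $p\in N_f$, so some $q\supseteq p$ in $N_f$ decides $f^*$. Then $|q|\in N_f\cap\kappa$, and hence $q\subseteq N_f$.

Let $l_f=\alpha_f\in L_1$ and $l'_f=\sup X_f\in L_2$. The $<_L$-interval between $l_f$ and $l'_f$, endpoints included, is disjoint from $X_f$.

\begin{definition}
\begin{enumerate}
\item[$(a)$] Functions $f,f':\kappa\to\mu$ are \emph{similar} if $\alpha_f=\alpha_{f'}$ and there is an isomorphism $\pi=\pi_{f,f'}:X_f\to X_{f'}$ for the usual order such that $e_{\pi(\xi)}(\pi(\eta))=e_\xi(\eta)$ for all $\eta<\xi$ in $X_f$, and
\[
\Delta_{f'}=\{(q\circ\pi^{-1},\gamma):(q,\gamma)\in\Delta_f\}.
\]
\item[$(b)$] A function $f:\kappa\to\mu$ is \emph{bounded} if its range is included in $\aleph_n$ for some $n<\omega$.
\end{enumerate}
\end{definition}

Similarity is an equivalence relation. It has at most $\kappa$ classes, because transferring the data to the order type of $X_f$ produces an element of $H(\kappa)$. Each $\pi_{f,f'}$ is the identity on $X_f\cap\kappa=X_{f'}\cap\kappa$, so it also preserves $<_L$.

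\begin{lemma}\label{fip}
The following subsets of $\kappa$ have the finite intersection property:
\begin{enumerate}
\item[$(a)$] $\{i:c_l(i)<c_{l'}(i)\}$, for $l<_Ll'$,
\item[$(b)$] $\{i:f(i)\notin[c_{l_f}(i),c_{l'_f}(i)]\}$, for $f:\kappa\to\mu$,
\item[$(c)$] $\{i:f(i)=f'(i)\}$, for similar bounded $f$ and $f'$.
\end{enumerate}
\end{lemma}

Let us first see why this suffices.

\begin{proof}[Proof of Theorem \ref{small} from Lemma \ref{fip}]
Let $D$ be an ultrafilter containing all these sets. By $(a)$ and $(b)$, the family $\langle c_l/D:l\in L\rangle$ determines a cut of $\mu^\kappa/D$ of cofinality $(\kappa,\kappa^+)$. By $(c)$, each $\aleph_n^\kappa/D$ has at most $\kappa$ elements. Finally, $D$ is uniform: a member of $D$ of size less than $\kappa$ would give $|\mu^\kappa/D|<\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fip}]
Fix a non-empty finite set $\mathcal F$ of functions $\kappa\to\mu$, and a finite $w_0\subseteq L$ containing $l_f,l'_f$ for $f\in\mathcal F$. We must find a point in all the listed sets whose parameters come from $w_0$ and $\mathcal F$.

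Let $\alpha_0<\dots<\alpha_{k-1}$ enumerate $\{\alpha_f:f\in\mathcal F\}$. For $m<k$, let $E_m$ be the equivalence relation on $\kappa^+$ generated by the pairs $(\xi,\pi_{f,f'}(\xi))$, where $f,f'\in\mathcal F$ are similar, $\alpha_f\ge\alpha_m$ and $\xi\in X_f$. Let $E_k$ be equality.

\begin{claim}\label{finite}
If $f\in\mathcal F$ and $\alpha_f=\alpha_m$, then each $E_m$-class meets $X_f$ in at most one point. All $E_0$-classes are finite.
\end{claim}

\begin{proof}
Fix $m<k$ and put $P(\xi)=\{\eta<\xi:e_\xi(\eta)<\alpha_m\}$. Suppose that $f,f'$ are similar, $\alpha_f\ge\alpha_m$ and $\xi\in X_f$, and let $\pi=\pi_{f,f'}$. By $(*)_1$ we have $P(\xi)\subseteq X_f$ and $P(\pi(\xi))\subseteq X_{f'}$, so $\pi$ maps $P(\xi)$ onto $P(\pi(\xi))$. Thus $\otp P(\xi)$ is constant on $E_m$-classes. When $\alpha_f=\alpha_m$ and $\xi\in X_f$, this order type equals $\otp(X_f\cap\xi)$, which determines $\xi$. This proves the first assertion.

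It follows that an $E_m$-class $C$ contains only finitely many points of $\bigcup\{X_f:f\in\mathcal F,\ \alpha_f=\alpha_m\}$. An $E_{m+1}$-class containing no such point is already an $E_m$-class. Hence $C$ is a union of finitely many $E_{m+1}$-classes. The second assertion follows by downward induction on $m$.
\end{proof}

Let $w$ be the union of the $E_0$-classes which meet $w_0$. It is finite. Call $p\in\bA$ \emph{invariant} if $\dom p$ is a union of $E_0$-classes, is disjoint from $w$, and $p$ is constant on each of these classes.

\begin{claim}\label{decide}
There is an invariant $p$ such that for all $f\in\mathcal F$ and $y:w\cap X_f\to\mu$, there is $(q,\gamma)\in\Delta_f$ with $q\subseteq p\cup y$.
\end{claim}

\begin{proof}
We build invariant conditions $p_0\subseteq\dots\subseteq p_{k-1}$ with $|p_m|<\alpha_m$, such that $p_m$ works for those $f$ with $\alpha_f=\alpha_m$. Put $p_{-1}=\emptyset$.

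At stage $m$, let $Y$ be the union of the $E_0$-classes which meet $X_f$ for some $f\in\mathcal F$ with $\alpha_f<\alpha_m$. Then $|Y|<\alpha_m$. First extend $p_{m-1}$, using the value $0$, to an invariant condition of size less than $\alpha_m$ whose domain includes $Y\setminus w$. An $E_0$-class disjoint from $Y$ is an $E_m$-class. By Claim \ref{finite}, it meets $X_f$ in at most one point whenever $\alpha_f=\alpha_m$.

Now treat in turn the at most $\mu$ pairs $(f,y)$ with $\alpha_f=\alpha_m$, taking unions at limit steps. Let $p'$ be the current invariant condition, with $|p'|<\alpha_m$. By $(*)_2$ there is $(q,\gamma)\in\Delta_f$ with $q\supseteq(p'\rest X_f)\cup y$. The points of $\dom q\setminus(\dom p'\cup w)$ lie outside $Y$. So they belong to distinct $E_0$-classes, and these classes are disjoint from $\dom p'\cup w$. Extend $p'$ by giving each of these classes the value which $q$ has at its point. The result $p''$ is invariant, has size less than $\alpha_m$, and satisfies $q\subseteq p''\cup y$. Since $\alpha_m$ is regular and $\mu<\alpha_m$, the union $p_m$ of all these conditions has size less than $\alpha_m$.
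\end{proof}

Fix $p$ as in Claim \ref{decide}. For $f\in\mathcal F$ let $u_f=w\cap X_f$, and for $y:u_f\to\mu$ let $F_f(y)$ be the value of $f^*$ forced by $p\cup y$.

Suppose that $f,f'\in\mathcal F$ are similar, and let $\pi=\pi_{f,f'}$. Then $\pi$ maps $u_f$ onto $u_{f'}$, and invariance gives $p\rest X_{f'}=(p\rest X_f)\circ\pi^{-1}$. Since $\pi$ carries $\Delta_f$ to $\Delta_{f'}$, the conclusion of Claim \ref{decide} yields
\begin{equation}\label{copy}
F_{f'}(x\rest u_{f'})=F_f(x\circ(\pi\rest u_f))\qquad\text{for all }x:w\to\mu.
\end{equation}

Choose an infinite cardinal $\tau<\mu$ which includes the ranges of all bounded members of $\mathcal F$. For such $f$, the values of $F_f$ are below $\tau$ by Lemma \ref{lift}$(b)$. Apply Lemma \ref{ramsey} to $(w,<_L)$ and $\nu=\mu$, with the tuples
\[
(u_f,\ y\mapsto\{F_f(y)\},\ l_f,\ l'_f)\quad\text{for }f\in\mathcal F,
\]
and the tuples $(u_f,F_f,\pi_{f,f'}\rest u_f)$ for similar bounded $f,f'\in\mathcal F$. Let $x:w\to\mu$ be the resulting increasing map.

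The condition $p\cup x$ forces $c_l^*=x(l)$ for $l\in w$, and $f^*=F_f(x\rest u_f)$ for $f\in\mathcal F$. By Lemma \ref{lift}$(b)$, there is $i<\kappa$ at which the functions $c_l$ and $f$ take these values. By the choice of $x$ and \eqref{copy}, this $i$ lies in all the required sets.
\end{proof}

\begin{remark}
The cut just constructed has width $\rho=\aleph_\omega$, by Theorem \ref{width}, and $|\rho^\kappa/D|=\kappa^+$. So the first inequality in \eqref{bound} is attained, and $|\rho^\kappa/D|$ cannot be replaced there by $\sup_{\sigma<\rho}|\sigma^\kappa/D|$. By Remark \ref{L}, no such example exists in the constructible universe. We do not know whether a non-symmetric pair above $|\omega^\kappa/D|$ can occur already for $\kappa=\aleph_\omega$, the least cardinal not excluded by Corollary \ref{cor}.
\end{remark}

\end{document}
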